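\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Adv}{\operatorname{Adv}}

\title{A Short Proof of Actor--Critic Equilibrium Learning\\ in Stochastic Games}
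\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Players who combine temporal-difference learning with no-regret updates in a stochastic game must evaluate a policy profile that keeps moving. \citet{DL2026} prove that a decentralized actor--critic algorithm of this kind tracks the values of the current profile and has vanishing adaptive Markov coarse regret (AMCR), so that its empirical play approaches the set of Markov Bayes coarse correlated equilibria. We give a short, self-contained proof of their theorem at full strength. In place of their blockwise two-timescale analysis, we follow a single table entry from one update to the next. The only tools are the Borel--Cantelli lemma, the convergence of $L^2$-bounded martingales, and Kronecker's lemma. Summing the same scalar recursion along the trajectory then proves their finite-time rate in a stronger form: expected AMCR is $O(T^{-r})$ for every $r<1/6$, whatever the number of players and with no assumption on the transitions.
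\end{abstract}

\section{Introduction}
\label{sec:intro}

A basic obstacle in multi-agent reinforcement learning is that each player has to evaluate a policy profile while all players keep changing it. When a tabular algorithm runs along a single trajectory, the way data arrive adds to the difficulty. Only the entries just visited are revised, and the policies themselves determine how often each entry is visited.

\citet{DL2026} show that a natural decentralized algorithm overcomes this obstacle in general-sum discounted stochastic games. Each player keeps temporal-difference estimates of her values (the critic), passes them to a no-regret learner at each state (the actor), and explores with vanishing probability. Their main learning guarantee, Theorem~5.5 of their paper, assumes that uniformly random play connects all states. It asserts that, almost surely, the critic tracks the values of the current profile, the regret at every state is sublinear, and \emph{adaptive Markov coarse regret} (AMCR) vanishes. The limit points of empirical play are therefore \emph{Markov Bayes coarse correlated equilibria} (MBCCE). Their Theorem~5.7 adds a rate. The proofs cut time into growing blocks. On each block they freeze the policy, count visits with a concentration inequality, control the noise with a maximal inequality, and establish a contraction in a weighted norm. The block estimates are then chained together. We know of no other proof.

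Our first result is a proof of the main guarantee, restated as Theorem~\ref{thm:main}, that does without these steps. Each entry of the critic is a running average of samples, and we study it on its own. Because exploration decays slowly, the wait between two updates of an entry is short, and the quantity it estimates moves during that wait by much less than one step size. Hence the entry's error is asymptotically at most the error in the mean of its samples. For an action value, this is at most $\gamma$ times the largest state-value error, where $\gamma<1$ is the discount factor. For a state value, it is at most the largest action-value error. Both errors must then vanish.

Our second result, Theorem~\ref{thm:rate}, simplifies and strengthens the rate. \citet{DL2026} obtain expected AMCR of order $T^{-r}$ for $r<1/[2N(d+1)+4]$, where $N$ is the number of players and $d$ is the diameter of the transition graph. They leave open whether a sharper bound holds. We obtain every $r<1/6$ for the same algorithm, without assuming that the states communicate. The reason is that AMCR involves the critic only at the states that play visits, and the errors at those states can be summed without counting visits.

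These two actor--critic theorems are our subject. We do not revisit the other results of \citet{DL2026}, such as their sup-norm rates for the critic, their policy-gradient theorem, and their converse. None of their results is used as an input.

Section~\ref{sec:model} sets up the game, and Section~\ref{sec:AMCR} recalls AMCR and MBCCE. Section~\ref{sec:algorithm} states the algorithm and the guarantees. The proofs are in the appendix, and the proof of Theorem~\ref{thm:main} is complete at the end of Appendix~\ref{app:actor}.

\subsection{Motivating example}

Both of our arguments can be seen in a table with one entry and no noise.

\begin{example}
\label{ex:one-entry}
A learner follows numbers $v_n\in[0,1]$ by the rule $X_{n+1}=X_n+n^{-b}(v_n-X_n)$, where $X_1\in[0,1]$ and $0<b<1$. Her error $x_n=X_n-v_n$ satisfies
\[
|x_{n+1}|\le(1-n^{-b})|x_n|+|v_{n+1}-v_n|.
\]
Iterating this inequality shows that $x_n\to0$ whenever $|v_{n+1}-v_n|=o(n^{-b})$. Alternatively, we can write it as $|x_n|\le n^b(|x_n|-|x_{n+1}|+|v_{n+1}-v_n|)$ and sum by parts to get
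\[
\sum_{n\le M}|x_n|\le M^b\Big(1+\sum_{n\le M}|v_{n+1}-v_n|\Big).
\]
The first conclusion needs the target to move little between consecutive updates, and it leads to Theorem~\ref{thm:main}. The second involves only the total movement of the target, however the updates are spaced in time, and it leads to Theorem~\ref{thm:rate}.
\end{example}

\subsection{Related Literature}

The ideas we use come from two bodies of work.

\textbf{Learning in stochastic games.}
The algorithm, the notions of AMCR and MBCCE, and the statement of Theorem~\ref{thm:main} are due to \citet{DL2026}. From their proofs we keep the Lipschitz estimate for values, the lower bound on the chance of reaching a state--action pair, the martingale treatment of the actors, and the passage from AMCR to MBCCE. They also observe that the critic's noise series converges. What we replace is the tracking analysis. The closest precedent for our pointwise argument is \citet{Sayin2021}. In zero-sum games, they use the Borel--Cantelli lemma to show that the slow variables change negligibly, relative to the fast step size, between visits to a state. \citet{Cai2023} dispense with irreducibility in zero-sum games by measuring performance only at visited states, and Theorem~\ref{thm:rate} exploits the same feature of AMCR. Single-trajectory learning under potential structure is studied by \citet{Maheshwari2022} and \citet{Etesami2026}.

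\textbf{Asynchronous stochastic approximation and temporal-difference learning.}
Treating a sup-norm contraction one coordinate at a time is the classical route to the convergence of $Q$-learning \citep{Tsitsiklis1994,Jaakkola1994}, and the two-timescale view of actor--critic methods is developed in \citet{KondaBorkar1999}. Summing value errors along the realized path, with the error at the next state shifted to the next date, follows the regret analysis of \citet{Jin2018}. It is also a pathwise form of the on-policy contraction in \citet{TsitsiklisVanRoy1997}; see \citet{SchapireWarmuth1996} for an early pathwise analysis of temporal-difference learning. We handle a moving target by the summation by parts of \citet{Zinkevich2003}, and smoothed potentials are used for contractive recursions by \citet{Chen2020}. For a single agent with a fixed behavior policy, \citet{HamzaChen2026} obtain actor--critic rates under irreducibility alone. Our contribution is to show that a combination of these elementary devices suffices for the algorithm of \citet{DL2026} and improves its guarantees.

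\section{Model}
\label{sec:model}

\subsection{Stochastic game}

There are $N$ players, a finite set of states $\cS$, and finite action sets $A_i$ with product $\cA$. When the joint action $a$ is played at state $s$, player $i$ earns $u_i(s,a)\in[0,1]$ and the next state has law $P(\cdot\mid s,a)$. Payoffs are discounted by $\gamma\in(0,1)$, and $H:=1/(1-\gamma)$.

A \emph{profile} $\Pi=(\pi_i)_{i}$ assigns a distribution $\pi_i(\cdot\mid s)\in\Delta(A_i)$ to each player and state. We write $\Pi(\cdot\mid s)$ for the product of these distributions and $\Pi_{-i}(\cdot\mid s)$ for the product over the opponents of $i$. The set $\cC$ of profiles carries the distance $\|\Pi-\Pi'\|_1:=\sum_{i,s}\|\pi_i(\cdot\mid s)-\pi_i'(\cdot\mid s)\|_1$.

\subsection{Information and feedback}

At date $t$ the players hold a \emph{target profile} $\Pi_t=(\pi_{i,t})_i$ and act according to a \emph{behavior profile} $p_t=(p_{i,t})_i$. Let $\cH_t$ be the $\sigma$-field of everything that precedes the date-$t$ action, including the state $s_t$, both profiles, and all tables. Given $\cH_t$, the joint action $a_t$ has law $p_t(\cdot\mid s_t)$. Given $\cH_t$ and $a_t$, the state $s_{t+1}$ has law $P(\cdot\mid s_t,a_t)$. Each player sees the states, the joint actions, and her own payoffs.

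\subsection{Notation}

An \emph{entry} $j$ is either a state or a state--action pair. Let $I_t(j):=1$ if $j=s_t$ or $j=(s_t,a_t)$, and $I_t(j):=0$ otherwise. The visit count of $j$ is $n_t(j):=\sum_{u\le t}I_u(j)$, and $t_q(j)$ is the date of its $q$th visit. The letter $C$ denotes a deterministic constant that may change from line to line. It depends only on $N$, $|\cS|$, $|\cA|$, $\gamma$, and the parameters of the algorithm and its actors.

\section{Adaptive Markov coarse regret}
\label{sec:AMCR}

The discounted values of player $i$ under a profile $\Pi$ are the unique solution of the Bellman equations
\begin{equation}
\label{eq:bellman}
Q_i^\Pi(s,a)=u_i(s,a)+\gamma\sum_{s'}P(s'\mid s,a)V_i^\Pi(s'),
\qquad
V_i^\Pi(s)=\sum_a\Pi(a\mid s)Q_i^\Pi(s,a),
\end{equation}
and they lie in $[0,H]$. Her gain from playing $a_i'$ once at $s$ and then returning to $\Pi$ is
\[
\Adv_i(\Pi;s,a_i'):=\sum_{a_{-i}}\Pi_{-i}(a_{-i}\mid s)\,Q_i^\Pi(s,(a_i',a_{-i}))-V_i^\Pi(s).
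\]

\begin{lemma}[Lipschitz values]
\label{lem:lipschitz}
Every coordinate of $Q_i^\Pi$, $V_i^\Pi$, and $\Adv_i(\Pi;\cdot,\cdot)$ is $3H^2$-Lipschitz in $\Pi$.
\end{lemma}

\begin{definition}[AMCR and MBCCE; \citealp{DL2026}]
The \emph{AMCR gap} of the behavior path at horizon $T$ is
\[
\cG_T:=\frac1T\sum_{i,s}\Big(\max_{a_i'\in A_i}\sum_{t\le T}I_t(s)\Adv_i(p_t;s,a_i')\Big)_+.
\]
A law $\mu(\{s\},d\Pi)=d_\Pi(s)\,\nu(d\Pi)$ on $\cS\times\cC$, with marginal $\nu$ on $\cC$, is a continuing-play \emph{MBCCE} if two conditions hold. First, for $\nu$-almost every $\Pi$, the distribution $d_\Pi$ is invariant for $P_\Pi(s'\mid s):=\sum_a\Pi(a\mid s)P(s'\mid s,a)$. Second, $\int\Adv_i(\Pi;s,a_i')\,\mu(\{s\},d\Pi)\le0$ for all $i$, $s$, and $a_i'$.
\end{definition}

Two more quantities describe an algorithm that keeps tables $Q_{i,t}$ and $V_{i,t}$. Its \emph{evaluation error} is
\[
e_t:=\max_i\max\big\{\|Q_{i,t}-Q_i^{\Pi_t}\|_\infty,\ \|V_{i,t}-V_i^{\Pi_t}\|_\infty\big\}.
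\]
With the scores $g_{i,t}(a_i):=\sum_{a_{-i}}\Pi_{-i,t}(a_{-i}\mid s_t)Q_{i,t}(s_t,(a_i,a_{-i}))$, its \emph{target regret} over the first $n$ visits to $s$ is
\begin{equation}
\label{eq:target-regret}
R_{i,s}^{\mathrm{tar}}(n):=\Big(\max_{a_i'\in A_i}\sum_{t\le t_n(s)}I_t(s)\big[g_{i,t}(a_i')-\langle\pi_{i,t}(\cdot\mid s),g_{i,t}\rangle\big]\Big)_+.
\end{equation}

\section{Actor--critic algorithm and AMCR guarantees}
\label{sec:algorithm}

The assumption, the class of actors, and Algorithm~\ref{alg:ac} are those of \citet{DL2026}.

\begin{assumption}[Communication]
\label{ass:communication}
The transition matrix $|\cA|^{-1}\sum_aP(s'\mid s,a)$ is irreducible.
\end{assumption}

\begin{definition}[Admissible actor]
An actor on a finite set $A$ picks $\pi_n\in\Delta(A)$ in round $n$ and then receives a gain vector $g_n\in[0,H]^A$. It is \emph{admissible} for the steps $(\beta_n)$ if there is a constant $K$ such that, for all gain sequences and all $n$,
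\begin{equation}
\label{eq:admissible}
\max_{a\in A}\sum_{q\le n}\big[g_q(a)-\langle\pi_q,g_q\rangle\big]\le\frac K{\beta_n}+K\sum_{q\le n}\beta_q,
\qquad
\|\pi_{n+1}-\pi_n\|_1\le K\beta_n.
\end{equation}
\end{definition}

Hedge and projected gradient ascent are examples. Different players and states may use different actors.

\begin{algorithm}[t]
\caption{Asynchronous no-regret actor--critic \citep{DL2026}}
\label{alg:ac}
\begin{algorithmic}[1]
\State Choose $\frac12<b<c<1$, $\alpha_0,\eta_0\in(0,1]$, $\beta_0>0$, and exploration rates $\eps_t\in(0,1)$.
\State Start all tables $Q_{i,1},V_{i,1}$ in $[0,H]$. Give each pair $(i,s)$ an actor that is admissible for $\beta_n=\beta_0n^{-c}$. At every date, $\pi_{i,t}(\cdot\mid s)$ is the current decision of this actor.
\For{$t=1,2,\ldots$ and all players $i$ in parallel}
\State Set $p_{i,t}(a_i\mid s)=(1-\eps_t)\pi_{i,t}(a_i\mid s)+\eps_t/|A_i|$ for all $s,a_i$, and draw $a_{i,t}\sim p_{i,t}(\cdot\mid s_t)$.
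\State Observe $a_t$, $u_i(s_t,a_t)$, and $s_{t+1}$, and let $\widehat g_{i,t}:=Q_{i,t}(s_t,(\cdot,a_{-i,t}))$.
\State With $\alpha=\alpha_0n_t(s_t,a_t)^{-b}$ and $\eta=\eta_0n_t(s_t)^{-b}$, change only the two entries
\begin{align*}
Q_{i,t+1}(s_t,a_t)&=(1-\alpha)Q_{i,t}(s_t,a_t)+\alpha\big[u_i(s_t,a_t)+\gamma V_{i,t}(s_{t+1})\big],\\
V_{i,t+1}(s_t)&=(1-\eta)V_{i,t}(s_t)+\eta\,\langle\pi_{i,t}(\cdot\mid s_t),\widehat g_{i,t}\rangle.
\end{align*}
\State Give the gain $\widehat g_{i,t}$ to the actor of $(i,s_t)$, which moves to its next round.
\EndFor
\end{algorithmic}
\end{algorithm}

The first theorem is Theorem~5.5 of \citet{DL2026}, with the same hypotheses and conclusions.

\begin{theorem}[Actor--critic AMCR guarantee]
\label{thm:main}
Suppose that Assumption~\ref{ass:communication} holds and that Algorithm~\ref{alg:ac} uses $\eps_t=1/\log(e+t)$. Then, with probability one,
\[
e_t\to0,\qquad R_{i,s}^{\mathrm{tar}}(n)/n\to0\ \text{ for all $i$ and $s$},\qquad \cG_T\to0.
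\]
\end{theorem}

Some communication is needed for $e_t\to0$, since the entries of an unreachable state are never updated. For the AMCR gap it is not needed.

\begin{theorem}[AMCR rate in every finite game]
\label{thm:rate}
Run Algorithm~\ref{alg:ac} in any finite discounted stochastic game.
\begin{enumerate}[label=(\roman*)]
\item If $0<r<\frac16$, $\eps_t=(t+1)^{-r}$, $c=1-r$, and $\frac12<b\le1-3r$, then $\E[\cG_T]\le CT^{-r}$ for all $T\ge1$.
\item With the parameters in (i), or with $\eps_t=1/\log(e+t)$ and any $\frac12<b<c<1$, we have $\cG_T\to0$ almost surely.
\end{enumerate}
\end{theorem}

Theorem~5.7 of \citet{DL2026} gives the bound in (i) under Assumption~\ref{ass:communication}, for $r<1/[2N(d+1)+4]$ and $b$ close enough to $1/2$. Since $N(d+1)\ge1$, it is a special case of (i). For two players and two communicating states, for instance, the range of exponents grows from $r<1/12$ to $r<1/6$. Our constant does not depend on the transition probabilities, although it does grow with $|\cS|$ and $|\cA|$.

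\begin{corollary}[Empirical MBCCE]
\label{cor:mbcce}
In either case of Theorem~\ref{thm:rate}(ii), with probability one, all weak limit points of $\widehat\mu_T:=T^{-1}\sum_{t\le T}\delta_{(s_t,p_t)}$ are continuing-play MBCCEs.
\end{corollary}

\textbf{Technical overview.}
The critic of player $i$ averages over her own target policy and over her opponents' realized actions. We therefore compare it with the values of the hybrid profile $\sigma_t=(\pi_{i,t},p_{-i,t})$. Against this benchmark exploration creates no bias, and the error of each entry obeys one scalar recursion (Lemma~\ref{lem:recursion}). For Theorem~\ref{thm:main}, we remove the noise by adding the tail of a convergent martingale and then iterate as in Example~\ref{ex:one-entry}.

For Theorem~\ref{thm:rate}, we sum the recursion by parts, using a smoothed absolute value to absorb the noise. This bounds the total error at the visited entries by $\gamma$ times the total error at the next states, plus lower-order terms. The next state is itself visited one date later, so the inequality closes. A deviation involves one action of one player, which she tries with probability at least $\eps_t/|A_i|$. Passing from visited entries to deviations thus costs a single factor $1/\eps_t$, whatever the values of $N$ and $d$.

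\section{Conclusions}

The actor--critic guarantee of \citet{DL2026} follows from a scalar recursion for each entry of the critic. Iterating the recursion gives almost-sure tracking in communicating games. Summing it gives vanishing AMCR in all finite games, with any exponent below $1/6$. We do not know whether $1/6$ is the best exponent for this algorithm. It would also be useful to know whether the summation argument, which needs no coverage, extends to critics with function approximation.

\appendix

\section{Proofs for Section~\ref{sec:AMCR}}

\begin{proof}[Proof of Lemma~\ref{lem:lipschitz}]
Let $h:=\|\Pi-\Pi'\|_1$. Replacing one factor at a time shows that $\|\Pi(\cdot\mid s)-\Pi'(\cdot\mid s)\|_1\le h$, and likewise for the opponents' laws. Subtracting the equations~\eqref{eq:bellman} for the two profiles gives
\[
\|Q_i^\Pi-Q_i^{\Pi'}\|_\infty\le\gamma\|V_i^\Pi-V_i^{\Pi'}\|_\infty,
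\qquad
\|V_i^\Pi-V_i^{\Pi'}\|_\infty\le\|Q_i^\Pi-Q_i^{\Pi'}\|_\infty+Hh.
\]
Both differences are therefore at most $H^2h$, and $\Adv_i$ changes by at most $(2H^2+H)h$.
\end{proof}

\section{Proofs for Section~\ref{sec:algorithm}}

Besides the Borel--Cantelli lemma, we use two textbook facts \citep[Chapter~12]{Williams1991}. If $(\Delta_t)$ are martingale differences with $\E\sum_t\Delta_t^2<\infty$, then $\sum_t\Delta_t$ converges almost surely. If $\sum_nv_n/n$ converges, then $n^{-1}\sum_{q\le n}v_q\to0$ (Kronecker's lemma).

Throughout, $\eps_t$ is $1/\log(e+t)$ or $(t+1)^{-r}$ with $0<r<1$. In both cases $0\le\eps_t-\eps_{t+1}\le1/t$. We fix a player $i$ and omit her index from the quantities defined below.

\subsection{The error recursion}

Let $\sigma_t:=(\pi_{i,t},p_{-i,t})$. This profile is within $C\eps_t$ of both $\Pi_t$ and $p_t$. Only the actors at $s_t$ move at date $t$, and $1/t\le n_t(s_t)^{-c}$, so \eqref{eq:admissible} gives
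\begin{equation}
\label{eq:movement}
\|\sigma_{t+1}-\sigma_t\|_1+\|p_{t+1}-p_t\|_1\le Cn_t(s_t)^{-c}.
\end{equation}
For the two kinds of entries, define the error $x_t$, the error $y_t$ in the mean of the next sample, and the next step size $\lambda_t$ by
\begin{align*}
x_t(s,a)&:=Q_{i,t}(s,a)-Q_i^{\sigma_t}(s,a),&
x_t(s)&:=V_{i,t}(s)-V_i^{\sigma_t}(s),\\
y_t(s,a)&:=\gamma\sum_{s'}P(s'\mid s,a)x_t(s'),&
y_t(s)&:=\sum_a\sigma_t(a\mid s)x_t(s,a),\\
\lambda_t(s,a)&:=\alpha_0(n_{t-1}(s,a)+1)^{-b},&
\lambda_t(s)&:=\eta_0(n_{t-1}(s)+1)^{-b}.
\end{align*}
All of these are $\cH_t$-measurable. Since $1+\gamma H=H$, the tables stay in $[0,H]$, and so $|x_t(j)|\le H$.

\begin{lemma}[Scalar recursion]
\label{lem:recursion}
For each entry $j$, which we suppress from the notation,
\begin{equation}
\label{eq:recursion}
x_{t+1}=x_t+\lambda_tI_t\,(y_t-x_t+\xi_t)+w_t,
\end{equation}
where $\xi_t$ is $\cH_{t+1}$-measurable, $\E[I_t\xi_t\mid\cH_t]=0$, $|\xi_t|\le H$, $|y_t-x_t+\xi_t|\le H$, and $|w_t|\le Cn_t(s_t)^{-c}$.
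\end{lemma}

\begin{proof}
Let $X_t$ be the table value at $j$ and $X_t^*$ its true value under $\sigma_t$, so that $x_t=X_t-X_t^*$. The update is $X_{t+1}=X_t+\lambda_tI_t(Z_t-X_t)$, where the sample $Z_t\in[0,H]$ is $u_i(s,a)+\gamma V_{i,t}(s_{t+1})$ if $j=(s,a)$, and $\langle\pi_{i,t}(\cdot\mid s),Q_{i,t}(s,(\cdot,a_{-i,t}))\rangle$ if $j=s$. Given $\cH_t$ and the event $I_t=1$, the mean of $Z_t$ in the two cases is
\[
u_i(s,a)+\gamma\sum_{s'}P(s'\mid s,a)V_{i,t}(s')
\qquad\text{and}\qquad
\sum_a\sigma_t(a\mid s)Q_{i,t}(s,a).
\]
By \eqref{eq:bellman} for $\sigma_t$, each expression equals $X_t^*+y_t$, and it lies in $[0,H]$. Take $\xi_t:=Z_t-X_t^*-y_t$ and $w_t:=X_t^*-X_{t+1}^*$. Then $y_t-x_t+\xi_t=Z_t-X_t$, which gives \eqref{eq:recursion}. The bound on $w_t$ follows from \eqref{eq:movement} and Lemma~\ref{lem:lipschitz}.
\end{proof}

\subsection{Tracking one entry at a time}

\begin{lemma}[Short waits]
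\label{lem:waits}
In the setting of Theorem~\ref{thm:main}, let $\theta\in(0,1)$. Almost surely, for all large $t$, every entry $j$ is visited at some date in $(t,t+t^\theta]$, and $n_t(j)\ge t^{1-\theta}/3$.
\end{lemma}

\begin{proof}
It suffices to treat a pair $j=(s,a)$. Let $m:=|\cS|$. By Assumption~\ref{ass:communication}, from any state some sequence of at most $m$ joint actions ends, with positive probability, by playing $a$ at $s$. Up to date $2t$, every joint action has conditional probability at least $\eps_{2t}^N/|\cA|$. So there is $\kappa>0$, depending only on the game, such that any $m$ consecutive dates in $(t,2t]$ contain a visit to $j$ with probability at least $\kappa\eps_{2t}^{Nm}$, whatever happened before them. The probability of no visit in $(t,t+t^\theta]$ is thus at most $\exp(-\kappa\eps_{2t}^{Nm}\lfloor t^\theta/m\rfloor)$. This is summable in $t$ because $1/\eps_{2t}$ grows logarithmically, and the Borel--Cantelli lemma gives the first claim. For large $t$, the visits during $[t/2,t]$ are then at most $t^\theta$ apart, which gives the second.
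\end{proof}

\begin{proposition}[Pointwise tracking]
\label{prop:tracking}
In the setting of Theorem~\ref{thm:main}, $x_t(j)\to0$ almost surely for every entry $j$.
\end{proposition}

\begin{proof}
Fix $j$ and write $t_n$ for $t_n(j)$, so that $\lambda_{t_n}\le1$ is a constant multiple of $n^{-b}$. Since $c>b$, we can apply Lemma~\ref{lem:waits} with $\theta$ so small that $c(1-\theta)-\theta>b$. For large $n$, the drift between two visits then satisfies
\[
W_n:=\sum_{t_n\le t<t_{n+1}}|w_t|\le Ct_n^{\theta-c(1-\theta)}=o(t_n^{-b})=o(\lambda_{t_n}),
\]
where the last step uses $t_n\ge n$.

The martingale differences $\lambda_tI_t\xi_t$ have squares summing to at most $H^2\sum_nn^{-2b}<\infty$. Their series converges almost surely, so its tails $h_n:=\sum_{q\ge n}\lambda_{t_q}\xi_{t_q}$ tend to zero. Put $z_n:=x_{t_n}+h_n$. The noise cancels in \eqref{eq:recursion}, which leaves
\[
|z_{n+1}|\le(1-\lambda_{t_n})|z_n|+\lambda_{t_n}|y_{t_n}+h_n|+W_n
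\le(1-\lambda_{t_n})|z_n|+\lambda_{t_n}\big(|y_{t_n}|+o(1)\big).
\]
If $\ell>\limsup_t|y_t|$, then $(|z_{n+1}|-\ell)_+\le(1-\lambda_{t_n})(|z_n|-\ell)_+$ for large $n$. Since $\sum_n\lambda_{t_n}=\infty$, it follows that $\limsup_n|z_n|\le\ell$. Also $|x_t-x_{t_{n+1}}|\le W_n\to0$ for $t_n<t\le t_{n+1}$. Hence
\[
\limsup_{t\to\infty}|x_t(j)|\le\limsup_{t\to\infty}|y_t(j)|\qquad\text{for every entry }j.
\]
Let $\ell_Q$ and $\ell_V$ be the largest values of the left side over pairs and over states. They are finite, and the definition of $y_t$ gives $\ell_Q\le\gamma\ell_V$ and $\ell_V\le\ell_Q$. So both are zero.
\end{proof}

\subsection{Actor regret and the AMCR bound}
\label{app:actor}

At date $t$, the actor's regret against $a_i'$ is $\widehat\rho_t(a_i'):=\widehat g_{i,t}(a_i')-\langle\pi_{i,t}(\cdot\mid s_t),\widehat g_{i,t}\rangle$. Its mean given $\cH_t$ is
\begin{equation}
\label{eq:rho}
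\rho_t(a_i'):=\sum_{a\in\cA}\big[\one\{a_i=a_i'\}-\pi_{i,t}(a_i\mid s_t)\big]\,p_{-i,t}(a_{-i}\mid s_t)\,Q_{i,t}(s_t,a).
\end{equation}
Let $R_s(T):=\big(\max_{a_i'}\sum_{t\le T}I_t(s)\rho_t(a_i')\big)_+$.

\begin{lemma}[Statewise regret]
\label{lem:regret}
For each state $s$, $\E[R_s(T)]\le CT^c$. Almost surely, $R_s(T)=o(n_T(s))$ if $s$ is visited infinitely often, and $R_s(T)=o(T)$ in any case.
\end{lemma}

\begin{proof}
By \eqref{eq:admissible} and $c>1/2$, we have $\sum_{t\le T}I_t(s)\widehat\rho_t(a_i')\le Cn_T(s)^c$ on every path. The remainders $\Delta_t:=I_t(s)[\rho_t(a_i')-\widehat\rho_t(a_i')]$ are martingale differences bounded by $2H$, so $\E|\sum_{t\le T}\Delta_t|\le2H\sqrt T$. Summing over the finitely many $a_i'$ gives the first claim. Since $n_t(s)$ is $\cH_t$-measurable, the ratios $\Delta_t/n_t(s)$, with $0/0=0$, are also martingale differences, and their squares sum to at most $4H^2\sum_nn^{-2}$. Their series converges almost surely, and Kronecker's lemma gives $\sum_{t\le T}\Delta_t=o(n_T(s))$ when $n_T(s)\to\infty$. If $n_T(s)$ stays bounded, then $R_s(T)$ is eventually constant.
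\end{proof}

Replacing $Q_{i,t}$ by $Q_i^{\sigma_t}$ in \eqref{eq:rho} produces exactly $\Adv_i(\sigma_t;s_t,a_i')$. The bracket in \eqref{eq:rho} lies in $[-1,1]$, so this replacement changes the sum by at most
\[
D_t:=\sum_{a\in\cA}p_{-i,t}(a_{-i}\mid s_t)\,|x_t(s_t,a)|.
\]
Lemma~\ref{lem:lipschitz} then gives $\Adv_i(p_t;s_t,a_i')\le\rho_t(a_i')+D_t+C\eps_t$. Therefore
\begin{equation}
\label{eq:gap}
\text{player $i$'s part of }\cG_T\ \le\ \frac1T\sum_sR_s(T)+\frac1T\sum_{t\le T}(D_t+C\eps_t).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\|\sigma_t-\Pi_t\|_1\le C\eps_t$, Proposition~\ref{prop:tracking} and Lemma~\ref{lem:lipschitz}, applied to each player, give $e_t\to0$. Next, replacing $p_{-i,t}$ by $\Pi_{-i,t}$ in \eqref{eq:rho} produces the bracket in \eqref{eq:target-regret} and changes the sum by at most $C\eps_t$. Since $t_q(s)\ge q$,
\[
R_{i,s}^{\mathrm{tar}}(n)\le R_s(t_n(s))+C\sum_{q\le n}\eps_q.
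\]
Every state is visited infinitely often by Lemma~\ref{lem:waits}, so the right side is $o(n)$ by Lemma~\ref{lem:regret}. Finally, $D_t\to0$ by Proposition~\ref{prop:tracking}, and \eqref{eq:gap} with Lemma~\ref{lem:regret} gives $\cG_T\to0$.
\end{proof}

\subsection{Finite-time AMCR rate}

From here on we do not use Assumption~\ref{ass:communication}, Lemma~\ref{lem:waits}, or Proposition~\ref{prop:tracking}. Summing over the visits to each entry gives, on every path and for every entry,
\begin{equation}
\label{eq:clock-sums}
\sum_{t\le T}\lambda_tI_t\le CT^{1-b},
\qquad
\sum_{t\le T}|w_t|\le C\sum_{t\le T}n_t(s_t)^{-c}\le CT^{1-c}.
\end{equation}

\begin{proposition}[Tracking along the trajectory]
\label{prop:average}
In every finite discounted stochastic game and for all $T\ge1$,
\[
\frac1T\,\E\sum_{t\le T}D_t\le C\left(\frac{T^{b-c}}{\eps_T}+\frac{T^{-b/2}}{\sqrt{\eps_T}}\right).
\]
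\end{proposition}

\begin{proof}
For $\delta>0$, to be chosen at the end, let $\psi(x):=\sqrt{x^2+\delta^2}-\delta$ be the pseudo-Huber function. It is convex and nonnegative, and it satisfies
\[
|x|-\delta\le\psi(x)\le|x|,\qquad|\psi'|\le1,\qquad\psi''\le1/\delta.
\]
Put $B:=T^{1+b-c}+T^{1-b}/\delta$. Since $\frac12<b<c<1$, each of $1$, $T^b$, $T^{1-b}$, and $T^{1-c}$ is at most $B$. No constant below depends on $\delta$.

\emph{One entry.} Apply Taylor's formula to \eqref{eq:recursion}, use the convexity inequality $\psi'(x)(y-x)\le\psi(y)-\psi(x)$, and divide by $\lambda_t$. This gives
\[
I_t\big[\psi(x_t)-\psi(y_t)\big]\le\frac{\psi(x_t)-\psi(x_{t+1})+|w_t|}{\lambda_t}+\frac{H^2}{2\delta}\lambda_tI_t+\psi'(x_t)I_t\xi_t.
\]
The last term has mean zero. The weights $1/\lambda_t$ are nondecreasing and at most $CT^b$ for $t\le T$, and $0\le\psi(x_t)\le H$. Summation by parts therefore bounds $\sum_{t\le T}[\psi(x_t)-\psi(x_{t+1})]/\lambda_t$ by $H/\lambda_T\le CT^b$. Together with \eqref{eq:clock-sums}, we obtain
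\begin{equation}
\label{eq:one-entry}
\E\sum_{t\le T}I_t(j)\,\psi(x_t(j))\le\E\sum_{t\le T}I_t(j)\,\psi(y_t(j))+CB\qquad\text{for every entry }j.
\end{equation}

\emph{All visited entries.} Let $F_Q:=\E\sum_{t\le T}\psi(x_t(s_t,a_t))$ and $F_V:=\E\sum_{t\le T}\psi(x_t(s_t))$. By convexity and $\psi(0)=0$,
\[
\psi(y_t(s_t,a_t))\le\gamma\sum_{s'}P(s'\mid s_t,a_t)\psi(x_t(s'))=\gamma\,\E\big[\psi(x_t(s_{t+1}))\mid\cH_t,a_t\big].
\]
Replacing $x_t(s_{t+1})$ by $x_{t+1}(s_{t+1})$ at all dates $t\le T$ costs at most $\sum_s\sum_{t\le T}|x_{t+1}(s)-x_t(s)|$, which is at most $CB$ by Lemma~\ref{lem:recursion} and \eqref{eq:clock-sums}. Shifting the date by one costs at most $H$. Summing \eqref{eq:one-entry} over pairs thus gives
\[
F_Q\le\gamma F_V+CB.
\]
For states, convexity and $\sigma_t(a\mid s)\le p_t(a\mid s)/(1-\eps_t)$ give
\[
\psi(y_t(s_t))\le\sum_a\sigma_t(a\mid s_t)\psi(x_t(s_t,a))\le\frac1{1-\eps_t}\,\E\big[\psi(x_t(s_t,a_t))\mid\cH_t\big].
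\]
We have $1-\eps_t\ge\sqrt\gamma$ at all but a fixed number of dates, each of which contributes at most $H$. Summing \eqref{eq:one-entry} over states thus gives
\[
F_V\le F_Q/\sqrt\gamma+CB.
\]
Hence $F_Q\le\sqrt\gamma\,F_Q+CB$. Since $F_Q$ is finite, $F_Q\le CB$.

\emph{Deviations.} For $t\le T$, exploration guarantees $p_{-i,t}(a_{-i}\mid s)\le|A_i|\,p_t(a\mid s)/\eps_T$. Combining this with $|x|\le\delta+\psi(x)$ yields
\[
\E\sum_{t\le T}D_t\le|A_i|\,\delta T+\frac{|A_i|}{\eps_T}F_Q
\le C\left(\delta T+\frac{T^{1+b-c}}{\eps_T}+\frac{T^{1-b}}{\delta\eps_T}\right).
\]
The choice $\delta=(T^b\eps_T)^{-1/2}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
With the parameters in (i), inequality~\eqref{eq:gap}, Lemma~\ref{lem:regret}, and Proposition~\ref{prop:average} give
\[
\E[\cG_T]\le C\big(T^{c-1}+T^{-r}+T^{b-c+r}+T^{(r-b)/2}\big).
\]
Since $c=1-r$ and $3r<b\le1-3r$, every exponent is at most $-r$. This proves (i).

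In both cases of (ii), Proposition~\ref{prop:average} shows that $\bar D_T:=T^{-1}\sum_{t\le T}D_t$ has mean $O(T^{-\zeta})$ for some $\zeta>0$. So $\sum_k\bar D_{2^k}$ has finite mean, and $\bar D_{2^k}\to0$ almost surely. For $2^{k-1}<T\le2^k$ we have $\bar D_T\le2\bar D_{2^k}$. Now apply \eqref{eq:gap} and Lemma~\ref{lem:regret}.
\end{proof}

\subsection{Empirical MBCCE}

For completeness we include the argument of \citet[Proposition~4.2]{DL2026}.

\begin{proof}[Proof of Corollary~\ref{cor:mbcce}]
We have $\int\Adv_i(\Pi;s,a_i')\,\widehat\mu_T(\{s\},d\Pi)\le\cG_T\to0$, and the integrand is continuous. Every limit point $\mu$ therefore satisfies the incentive inequalities.

Now fix a state $s'$ and a Lipschitz function $f$ on $\cC$. The terms $f(p_t)[I_{t+1}(s')-P_{p_t}(s'\mid s_t)]$ are bounded martingale differences, so their average tends to zero almost surely. By \eqref{eq:movement} and \eqref{eq:clock-sums}, replacing $I_{t+1}(s')$ by $I_t(s')$ changes the average over $t\le T$ by $O(T^{-c})$. Thus every limit point satisfies
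\[
\int f(\Pi)\,d_\Pi(s')\,\nu(d\Pi)=\int f(\Pi)\sum_sd_\Pi(s)P_\Pi(s'\mid s)\,\nu(d\Pi).
\]
Letting $f$ range over a countable family that is dense in the continuous functions on $\cC$ shows that $d_\Pi$ is invariant for $\nu$-almost every $\Pi$.
\end{proof}

\end{document}
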